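\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\title{Dimension free Schauder theorems for Ornstein-Uhlenbeck equations with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish existence, uniqueness and Schauder estimates for stationary and evolution equations in a separable Banach space, driven by uniformly elliptic Hilbert-Schmidt perturbations of the Ornstein-Uhlenbeck operator. The coefficients are only bounded, Borel, and H\"older continuous along the Cameron-Martin space, and the constants do not depend on the space. The result fails if the H\"older condition is imposed in any larger Schatten class.
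\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be a centered Gaussian measure on a separable Banach space $X$, with Cameron-Martin space $H$. The Ornstein-Uhlenbeck operator $\mathcal L={\rm div}_\gamma\nabla_H$ has semigroup and resolvent
\[
T(t)f(x)=\int_X f(e^{-t}x+\sqrt{1-e^{-2t}}\,y)\,\gamma(dy),\qquad
R_\lambda f(x)=\int_0^\infty e^{-\lambda t}T(t)f(x)\,dt .
\]
Cerrai and Lunardi \cite{CL} showed that if $f\in C_b(X)$ is $\alpha$-H\"older continuous along $H$, $0<\alpha<1$, then the Hessian $D^2_HR_\lambda f$ is bounded and $\alpha$-H\"older continuous along $H$ in the operator norm. This corresponds to the classical Schauder theorem for the Laplacian.

Here we treat variable coefficients, namely the equation
\begin{equation}\label{ell}
\lambda u-\mathcal Lu-{\rm Tr}\,[A(x)D^2_Hu]-\la b(x),\nabla_Hu\ra_H=f ,
\end{equation}
where $A(x)$ is a self-adjoint Hilbert-Schmidt operator in $H$, $I+A(x)\geq\nu I$ for some $\nu>0$, and $b(x)\in H$. The functions $A$, $b$, $f$ are bounded, Borel, and $\alpha$-H\"older continuous along $H$. Our main result, Theorem \ref{Th:ell}, is that for every $\lambda>0$ equation \eqref{ell} has a unique solution of class $2+\alpha$ along $H$, and
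\begin{equation}\label{main}
\|u\|_\alpha+\|\nabla_Hu\|_\alpha+\|D^2_Hu\|_\alpha\leq C\|f\|_\alpha .
\end{equation}
Here $\|\cdot\|_\alpha$ is the H\"older norm along $H$, and operators are measured in the Hilbert-Schmidt norm. The constant depends only on $\alpha$, $\lambda$, $\nu$ and on the H\"older seminorms of $A$ and $b$ along $H$. There is no smallness or sign condition on $A$, and no continuity in the norm of $X$ is required. If the data are continuous, so are $u$, $\nabla_Hu$ and $D^2_Hu$; hence the case $A=0$, $b=0$ contains the theorem of \cite{CL}. Theorem \ref{Th:par} is the corresponding result for the Cauchy problem
\begin{equation}\label{par}
v_t=\mathcal Lv+{\rm Tr}\,[A(t,x)D^2_Hv]+\la b(t,x),\nabla_Hv\ra_H+g(t,x),\qquad v(0,\cdot)=f,
\end{equation}
with coefficients that are only measurable in $t$.

The Hilbert-Schmidt class is optimal both in the conclusion and in the assumption (Theorem \ref{Th:opt}). Every self-adjoint Hilbert-Schmidt operator is the Hessian at the origin of some solution. Moreover, H\"older continuity of the Hessian may fail if $A$ is continuous in the Hilbert-Schmidt norm and Lipschitz continuous in every Schatten norm of order $p>2$.

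The proof rests on a finite dimensional estimate, Theorem \ref{Th:fin}. If $a\geq\nu I$ and $a$ is H\"older continuous in the Hilbert-Schmidt norm, then the Schauder constant of ${\rm Tr}\,[a(t,x)D^2]+\la b(t,x),\nabla\ra$ in $\R^n$ is independent of $n$. For second order coefficients depending only on $t$, dimension free estimates are due to Krylov and Priola \cite{KP}. Freezing the coefficients at a point is not suitable here: we control their oscillation only on balls of $H$, which the Ornstein-Uhlenbeck process leaves instantly when $\dim H=\infty$. We replace the coefficients globally by Lipschitz continuous ones instead. For these we estimate vector valued solutions, with constants independent of the number of components, and apply the estimate to the gradient of a solution.

The closest earlier work on variable coefficients is by Priola and Zambotti \cite{PZ}, who proved Schauder estimates for Hilbert-Schmidt perturbations of the Gross Laplacian in spaces of uniformly continuous functions on a Hilbert space. The extensions of \cite{CL} in \cite{LR,BF} concern additive noise, and perturbing the principal part is proposed as a further step in the introduction of \cite{LR}. Section \ref{biblio} contains a fuller comparison.

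\section{Notation and preliminaries}

We refer to \cite{Bo} for Gaussian measures. We fix $\alpha\in(0,1)$ and $\nu\in(0,1]$. The norm and the scalar product of every Hilbert space are written $|\cdot|$ and $\la\cdot,\cdot\ra$. By $\cH_k$ we denote the Hilbert space of the Hilbert-Schmidt $k$-linear forms on $H$. Thus $\cH_0=\R$, $\cH_1=H$, and $\cH_2$ is the space of Hilbert-Schmidt operators. In particular, \emph{$|\cdot|$ never denotes an operator norm}.

We choose an orthonormal basis $\{e_j\}$ of $H$ whose associated Gaussian variables $\hat e_j$ belong to $X^*$, and we set
\[
\pi_nx=\sum_{j\leq n}\hat e_j(x)e_j,\qquad H_n=\pi_n(X).
\]
On $H$, $\pi_n$ is the orthogonal projection onto $H_n$. If $\dim H<\infty$, then $H_n=H$ for large $n$.

Let $Y$ be a separable Hilbert space. For $F:X\to Y$, $u:X\to\R$ and $0<\theta\leq1$ we set
\[
[F]_\theta=\sup_{x\in X,\,h\in H\setminus\{0\}}\frac{|F(x+h)-F(x)|}{|h|^\theta},\qquad
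\|F\|_\alpha=\|F\|_\infty+[F]_\alpha,\qquad
\|u\|_{2+\alpha}=\sum_{k=0}^2\|D^k_Hu\|_\alpha .
\]
Here $D_H^ku(x)$ is the $k$-th Fr\'echet derivative of $h\mapsto u(x+h)$ at $0\in H$, measured in $\cH_k$. For functions of $(t,x)\in[0,T]\times X$, all suprema are also taken over $t$. We shall use
\begin{equation}\label{elem}
\|\la F,G\ra\|_\alpha\leq\|F\|_\alpha\|G\|_\alpha,\qquad
[F]_\theta\leq(2\|F\|_\infty)^{1-\theta}[F]_1^\theta .
\end{equation}

\begin{Definition}
$B^\alpha_H(X,Y)$ is the space of Borel functions $F:X\to Y$ with $\|F\|_\alpha<\infty$; we omit $Y$ if $Y=\R$. $B^{2+\alpha}_{H,2}(X)$ is the space of twice $H$-differentiable functions $u$ with $D^k_Hu\in B^\alpha_H(X,\cH_k)$ for $k=0,1,2$. The analogous spaces of jointly Borel functions of $(t,x)$ are $B^{0,\alpha}_H([0,T]\times X,Y)$ and $B^{0,2+\alpha}_{H,2}([0,T]\times X)$. We write $C$ in place of $B$ for the closed subspaces obtained by replacing ``Borel'' with ``continuous''.
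\end{Definition}

The operators $T(t)$ and $R_\lambda$ act on all bounded Borel functions. As in \cite{CL}, $L$ is the closed operator in $C_b(X)$ whose resolvent is $R_\lambda$. We also set
\[
\cG\varphi(t,x)=\int_0^tT(s)\varphi(t-s,\cdot)(x)\,ds .
\]

We need a Lipschitz approximation of vector valued functions that is measurable and has absolute constants. We combine Bernard's form \cite{Be} of the Lasry-Lions regularization \cite{LL} with the device of recovering a map as a partial gradient, used in \cite{ALM} for Kirszbraun's theorem.

\begin{Lemma}\label{Le:approx}
Let $F\in B^\alpha_H(X,Y)$ take values in a closed convex set $\Gamma$, and let $[F]_\alpha\leq M$. For every $r>0$ there is a Borel function $F_r:X\to\Gamma$ such that
\[
\|F-F_r\|_\infty\leq5Mr^\alpha,\qquad [F_r]_1\leq4Mr^{\alpha-1},\qquad [F_r]_\alpha\leq11M .
\]
The same holds for $F\in B^{0,\alpha}_H([0,T]\times X,Y)$, with $F_r$ jointly Borel.
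\end{Lemma}

\begin{proof}
The variable $t$ is only a parameter. Rescaling the norms of $H$ and $Y$, we may assume $M=r=1$. Let $E=H\times Y$. For a function $\Phi$ on $X\times Y$ set
\[
\Phi^+(p)=\sup_{q\in E}\{\Phi(p+q)-2|q|^2\},\qquad
\Phi^-(p)=\inf_{q\in E}\{\Phi(p+q)+|q|^2\}.
\]
These operations act separately on each coset of $E$. They preserve order, and they commute with translations and with addition of constants. Applied in the order $+,-,+$, they give
\[
|q|^2\mapsto2|q|^2\mapsto\tfrac23|q|^2\mapsto|q|^2,\qquad
-|q|^2\mapsto-\tfrac23|q|^2\mapsto-2|q|^2\mapsto-|q|^2 .
\]
Therefore their composition fixes every function $c+\la\xi,q\ra\pm|q|^2$.

Take $\Phi(x,y)=\la F(x),y\ra$ and $\Psi=\Phi^{+-+}$. Fix $x$, identify the coset $(x,0)+E$ with $E$, and let $\xi=(0,F(x))$. For $q=(h,y)$ we have $|\Phi(q)-\la\xi,q\ra|\leq|h|^\alpha|y|\leq1+|q|^2$. Hence $\Phi^+$ and $\Phi^{+-}$ are locally bounded on $E$, and
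\begin{equation}\label{pinch}
|\Psi(q)-\la\xi,q\ra|\leq1+|q|^2 .
\end{equation}
The functions $\Phi^++2|\cdot|^2$ and $\Psi+2|\cdot|^2$ are convex, and $\Phi^{+-}-|\cdot|^2$ is concave. Moreover
\[
\Psi(q)-2|q|^2=\sup_{q'\in E}\{\Phi^{+-}(q')-|q'|^2-|2q-q'|^2\}
\]
is concave, because the expression in braces is jointly concave. So all these functions are continuous on $E$. Since $\Psi+2|\cdot|^2$ is convex and $\Psi-2|\cdot|^2$ is concave, $\Psi$ is differentiable on $E$ with $4$-Lipschitz gradient. Comparing $|\Psi(q)-\Psi(0)-\la\nabla\Psi(0),q\ra|\leq2|q|^2$ with \eqref{pinch} for $|q|=1$, we get $|\nabla\Psi(0)-\xi|\leq5$.

Thus $G(x):=\nabla_Y\Psi(x,0)$ satisfies $\|G-F\|_\infty\leq5$ and $[G]_1\leq4$. Distinguishing $|h|\leq1$ from $|h|>1$ gives $[G]_\alpha\leq11$. By continuity along $E$, each supremum and infimum may be taken over a fixed countable dense subset of $E$. So $\Psi$ is Borel, and so is $G$. Let $F_1$ be the composition of $G$ with the nearest point projection onto $\Gamma$, which is $1$-Lipschitz.
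\end{proof}

The next lemma is the splitting argument used in \cite{CL}.

\begin{Lemma}\label{Le:split}
Let $\alpha<\theta\leq1$ and $0<t\leq\infty$. Assume that $F=\int_0^tF_s\,ds$, where $\|F_s\|_\infty\leq Ms^{\alpha/2-1}$ and $[F_s]_\theta\leq Ms^{(\alpha-\theta)/2-1}$. Then $[F]_\alpha\leq\big(\frac4\alpha+\frac2{\theta-\alpha}\big)M$.
\end{Lemma}

\begin{proof}
Estimate $|F_s(x+h)-F_s(x)|$ by the first bound for $s\leq|h|^2$ and by the second one for $s>|h|^2$, and integrate.
\end{proof}

We now record the constant coefficient result in the Hilbert-Schmidt norm. For estimates of this kind see \cite{Pi,PZ,DP}.

\begin{Proposition}\label{Pr:const}
The operators
\begin{gather*}
R_\lambda:B^\alpha_H(X)\to B^{2+\alpha}_{H,2}(X),\qquad
\cG:B^{0,\alpha}_H([0,T]\times X)\to B^{0,2+\alpha}_{H,2}([0,T]\times X),\\
T(\cdot):B^{2+\alpha}_{H,2}(X)\to B^{0,2+\alpha}_{H,2}([0,T]\times X)
\end{gather*}
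are bounded, and the last one is a contraction. The same holds with $C$ in place of $B$.
\end{Proposition}

\begin{proof}
Let $f\in B^\alpha_H(X)$, $\sigma_t=\sqrt{1-e^{-2t}}$, $c(t)=e^{-t}/\sigma_t$ and $\Phi(y)=f(e^{-t}x+\sigma_ty)$. By the Cameron-Martin formula,
\[
T(t)f(x+h)=\int_X\Phi\,\exp\big(c(t)\hat h-c(t)^2|h|^2/2\big)\,d\gamma .
\]
So $T(t)f$ is smooth along $H$. Its derivative at $x$ with multi-index $\beta$ of length $k$, in the basis $\{e_j\}$, is $c(t)^k\int_X\Phi\,{\rm He}_\beta\,d\gamma$. The Hermite polynomials ${\rm He}_\beta$ are orthogonal with squared norm $\beta!$, and each $\beta$ occurs in $k!/\beta!$ entries of $D_H^k$. Bessel's inequality gives
\begin{equation}\label{bessel}
|D^k_HT(t)f(x)|^2\leq k!\,c(t)^{2k}\,{\rm Var}_\gamma\Phi,\qquad k\geq1 .
\end{equation}
Borel functions satisfy the Poincar\'e inequality ${\rm Var}_\gamma\Phi\leq[\Phi]_1^2$ \cite[Ch.~5]{Bo}. Together with Lemma \ref{Le:approx} for $r=1$, it yields $({\rm Var}_\gamma\Phi)^{1/2}\leq9[\Phi]_\alpha\leq9\sigma_t^\alpha[f]_\alpha$. Since $\sigma_t\leq\sqrt{2t}$ and $c(t)\leq1/\sqrt{2t}$, we obtain
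\[
\|D^k_HT(t)f\|_\infty\leq Ct^{(\alpha-k)/2}[f]_\alpha,\qquad k=1,2,3 .
\]
Hence the integrals defining $R_\lambda$ and $\cG$ may be differentiated twice along $H$, and the results are Bochner integrals in $\cH_k$. The H\"older bounds follow from \eqref{elem} and from Lemma \ref{Le:split} with $\theta=1$. For continuous data, $\Phi$ depends continuously on the parameters in $L^2(X,\gamma)$. Continuity of the derivatives then follows from Bessel's inequality and dominated convergence. The statements about $T(\cdot)$ follow from $D^k_HT(t)f=e^{-kt}T(t)D^k_Hf$.
\end{proof}

Finally we recall three standard facts.

\smallskip
(F1) If $a,a'\geq\nu I$ are self-adjoint and $a-I$, $a'-I\in\cH_2$, then $|\sqrt a-\sqrt{a'}|\leq|a-a'|/(2\sqrt\nu)$. To see this, compute the matrix entries between an eigenbasis of $a$ and an eigenbasis of $a'$.

\smallskip
(F2) Let $\beta$ be a cylindrical Brownian motion in $H$. Let $p(s,h)\in H$ and $\sigma(s,h)\in\cH_2$ be progressively measurable random coefficients, uniformly bounded and uniformly Lipschitz in $h\in H$. Then $d\eta_s=p(s,\eta_s)ds+\sigma(s,\eta_s)d\beta_s$ has a unique solution for each initial point. If $p_j$, $\sigma_j$ obey common bounds and, for a.e.\ $s$, converge pointwise to $p$, $\sigma$, then $\sup_{s\leq T}\E|\eta^j_s-\eta_s|^2\to0$. This follows from the It\^o isometry, Gronwall's lemma and dominated convergence.

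\smallskip
(F3) If $w_j\to w$ pointwise in $\R^n$ and $\|w_j\|_{2+\alpha}\leq M$, then $\|w\|_{2+\alpha}\leq M$, by the Arzel\`a-Ascoli theorem.

\section{Dimension free estimates}

In this section $X=H=\R^n$, and ``smooth'' means bounded with bounded derivatives of all orders. We consider
\[
\cA w=\la a(t,x),D^2w\ra+\la b(t,x),\nabla w\ra,\qquad a=a^*\geq\nu I,
\]
with $a$, $b$ smooth in $[0,T]\times\R^n$. From the classical theory \cite[Ch.~8, 9]{K} we use only qualitative facts. The maximum principle holds for smooth functions, and the Cauchy problem with smooth data has a unique smooth solution. If $P_{t,s}$ is the evolution operator, the solution of
\begin{equation}\label{fin}
w_t=\cA w+g,\qquad w(0,\cdot)=0
\end{equation}
is $w(t)=\int_0^tP_{t,s}g(s)\,ds$.

For vector valued $F$ the norm $\|\nabla F\|_\infty$ may be as large as $\sqrt n\,[F]_1$. It is essential that the next lemma requires a bound only on the smaller quantity for the coefficients.

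\begin{Lemma}\label{Le:lip}
Let $T\leq1$, $[a]_1\leq1$ and $[b]_1\leq1$. There is $C_0=C_0(\alpha,\nu)$ such that, for every smooth $g$, the solution of \eqref{fin} satisfies $\|w\|_{2+\alpha}\leq C_0\|g\|_\alpha$.
\end{Lemma}

\begin{proof}
Let $\theta=(1+\alpha)/2$. Let $F:\R^n\to\R^m$ be smooth, and set $u(t)=P_{t,s}F$, componentwise, and $\tau=t-s$. The constants $C$ below depend only on $\alpha$ and $\nu$, and not on $n$ or $m$.

\smallskip
\emph{Step 1: first derivatives.} Let $\cD=\partial_t-\cA$. Differentiating $\cD u=0$ gives $\cD\nabla u=R$, where
\[
R^\ell_k=\la\partial_ka,D^2u^\ell\ra+\la\partial_kb,\nabla u^\ell\ra .
\]
For every matrix $S$ we have $\big(\sum_k\la\partial_ka,S\ra^2\big)^{1/2}=\sup_{|h|=1}|\la\partial_ha,S\ra|\leq|S|$, and similarly for $b$. Summing over $\ell$, we get
\begin{equation}\label{R}
|R|\leq|D^2u|+|\nabla u| .
\end{equation}
With $c=2+1/(2\nu)$, it follows that
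\[
\cD|u|^2\leq-2\nu|\nabla u|^2,\qquad
\cD|\nabla u|^2\leq-2\nu|D^2u|^2+2|\nabla u|\,|R|\leq c|\nabla u|^2 .
\]
Thus $e^{-c\tau}|\nabla u|^2$ and $|u|^2+2\nu\tau e^{-c\tau}|\nabla u|^2$ are subsolutions. By the maximum principle,
\begin{equation}\label{first}
\|\nabla P_{t,s}F\|_\infty\leq C\|\nabla F\|_\infty,\qquad
\|\nabla P_{t,s}F\|_\infty\leq C\tau^{-1/2}\|F\|_\infty .
\end{equation}

\emph{Step 2: second derivatives.} We have
\begin{equation}\label{duh}
\nabla u(t)=P_{t,s}\nabla F+\int_s^tP_{t,r}R(r)\,dr .
\end{equation}
We apply the second estimate in \eqref{first} to the $\R^{nm}$-valued functions $\nabla F$ and $R(r)$. By \eqref{R} and the first estimate in \eqref{first}, the bounded function $y(t)=\|D^2u(t)\|_\infty$ satisfies
\[
y(t)\leq C\tau^{-1/2}\|\nabla F\|_\infty+C\int_s^t(t-r)^{-1/2}y(r)\,dr .
\]
Inserting this inequality into itself gives $y(t)\leq C\tau^{-1/2}\|\nabla F\|_\infty+C\int_s^ty(r)dr$. Gronwall's lemma yields the first of the estimates
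\begin{equation}\label{second}
\|D^2P_{t,s}F\|_\infty\leq C\tau^{-1/2}\|\nabla F\|_\infty,\qquad
\|D^2P_{t,s}F\|_\infty\leq C\tau^{-1}\|F\|_\infty .
\end{equation}
The second one follows by splitting $P_{t,s}$ at time $(t+s)/2$ and using \eqref{first}.

\smallskip
\emph{Step 3: H\"older seminorms.} By \eqref{elem}, \eqref{first} and \eqref{second}, $[\nabla P_{t,s}F]_\theta\leq C\tau^{-(1+\theta)/2}\|F\|_\infty$ for every $m$. We use this in \eqref{duh}, where now $\|R(r)\|_\infty\leq C(r-s)^{-1/2}\|\nabla F\|_\infty$. The integral converges because $\theta<1$. Splitting again at the midpoint for the second estimate, we obtain
\begin{equation}\label{third}
[D^2P_{t,s}F]_\theta\leq C\tau^{-(1+\theta)/2}\|\nabla F\|_\infty,\qquad
[D^2P_{t,s}F]_\theta\leq C\tau^{-1-\theta/2}\|F\|_\infty .
\end{equation}

\emph{Step 4: conclusion.} Let $m=1$, so that $\|\nabla F\|_\infty=[F]_1$. By Lemma \ref{Le:approx} with $r=\sqrt\tau$ and a mollification, $F=F'+F''$ with $F'$, $F''$ smooth,
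\[
\|F'\|_\infty\leq6\tau^{\alpha/2}[F]_\alpha,\qquad\|\nabla F''\|_\infty\leq4\tau^{(\alpha-1)/2}[F]_\alpha .
\]
So \eqref{first}, \eqref{second} and \eqref{third} give
\begin{gather*}
\|\nabla P_{t,s}F\|_\infty\leq C\tau^{(\alpha-1)/2}[F]_\alpha,\qquad
\|D^2P_{t,s}F\|_\infty\leq C\tau^{\alpha/2-1}[F]_\alpha,\\
[D^2P_{t,s}F]_\theta\leq C\tau^{(\alpha-\theta)/2-1}[F]_\alpha .
\end{gather*}
Take $F=g(s)$ and integrate in $s$. The first two estimates bound $\nabla w$ and $D^2w$, and Lemma \ref{Le:split} bounds $[D^2w]_\alpha$. Since $\|w\|_\infty\leq\|g\|_\infty$, the remaining seminorms are controlled by \eqref{elem}.
\end{proof}

\begin{Theorem}\label{Th:fin}
Let $a$, $b$, $g$ be smooth, with $a=a^*\geq\nu I$ and $[a]_\alpha,[b]_\alpha\leq K$. Then the solution of \eqref{fin} satisfies
\[
\|w\|_{2+\alpha}\leq C_1\|g\|_\alpha ,
\]
where $C_1$ depends only on $\alpha$, $\nu$, $K$, $T$, and is nondecreasing in $T$. In particular, it is independent of $n$, $\|a\|_\infty$ and $\|b\|_\infty$.
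\end{Theorem}

\begin{proof}
Assume first that $T\leq1$ and $K\leq\delta:=\min\{1/4,1/(36C_0)\}$. Apply Lemma \ref{Le:approx} with $M=\delta$ and $r=1$ to $b$ and to $a$, the latter with $\Gamma=\{S=S^*:S\geq\nu I\}$. Extend the resulting functions constantly in time outside $[0,T]$, and mollify them in $(t,x)$. Since $a$ and $b$ are uniformly continuous, a sufficiently narrow mollifier gives smooth $\bar a\geq\nu I$ and $\bar b$ with
\[
[\bar a]_1,\,[\bar b]_1\leq4\delta\leq1,\qquad\|a-\bar a\|_\alpha,\,\|b-\bar b\|_\alpha\leq18\delta .
\]
The function $w$ solves \eqref{fin} with coefficients $\bar a$, $\bar b$ and source $g+\la a-\bar a,D^2w\ra+\la b-\bar b,\nabla w\ra$. By Lemma \ref{Le:lip} and \eqref{elem}, $\|w\|_{2+\alpha}\leq C_0\|g\|_\alpha+18\delta C_0\|w\|_{2+\alpha}$. Hence $\|w\|_{2+\alpha}\leq2C_0\|g\|_\alpha$.

For general $K$, choose $\rho\in(0,1]$ with $\rho^\alpha K\leq\delta$. The function $w(\rho^2t,\rho x)$ solves an equation with coefficients $a(\rho^2t,\rho x)$ and $\rho\,b(\rho^2t,\rho x)$, whose seminorms are at most $\delta$. This proves the estimate on every time interval of length at most $\rho^2$, for solutions vanishing at its left endpoint.

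Suppose that the estimate holds on $[0,t_1]$, with $\rho^2\leq t_1<T$. Take a smooth $\zeta:\R\to[0,1]$ with $\zeta(t_1-\rho^2/2)=0$, $\zeta=1$ on $[t_1,\infty)$ and $|\zeta'|\leq4\rho^{-2}$. Then $\zeta w$ has source $\zeta g+\zeta'w$, and $\zeta'w$ has already been estimated. So the estimate holds up to time $\min\{T,t_1+\rho^2/2\}$. Finitely many steps complete the proof.
\end{proof}

\begin{Corollary}\label{Co:sde}
Let $a=a^*\geq\nu I$, $b$, $g$ be bounded Borel functions on $[0,T]\times\R^n$. Assume that $[a]_\alpha,[b]_\alpha\leq K$ and that $[a]_1$, $[b]_1$, $[g]_\alpha$ are finite. Let $\xi^z$ solve
\begin{equation}\label{sde}
d\xi_s=b(s,\xi_s)\,ds+\sqrt{2a(s,\xi_s)}\,d\beta_s,\qquad\xi_0=z .
\end{equation}
Then $w(z)=\E\int_0^Tg(s,\xi^z_s)\,ds$ satisfies $\|w\|_{2+\alpha}\leq C_1\|g\|_\alpha$.
\end{Corollary}

\begin{proof}
For smooth data, It\^o's formula shows that $w$ is the value at time $T$ of the solution of \eqref{fin} with time reversed data. In general, we extend and mollify $a$, $b$, $g$ in $(s,z)$, which preserves all the bounds. The mollified functions converge for a.e.\ $s$ and all $z$, by Lebesgue's differentiation theorem on a countable dense set of $z$ and by equicontinuity in $z$. By (F1) and (F2), the corresponding functions $w_j$ converge pointwise to $w$, and (F3) applies.
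\end{proof}

\section{Schauder type theorems}

We return to the general space $X$.

\begin{Hypothesis}\label{Hyp}
$A\in B^{0,\alpha}_H([0,T]\times X,\cH_2)$ and $b\in B^{0,\alpha}_H([0,T]\times X,H)$. Moreover, $A=A^*$, $I+A\geq\nu I$, and $[A]_\alpha,[b]_\alpha\leq K$.
\end{Hypothesis}

We set $\cB v=\la A,D^2_Hv\ra+\la b,\nabla_Hv\ra$. By \eqref{elem},
\begin{equation}\label{Bbound}
\|\cB v\|_\alpha\leq(\|A\|_\alpha+\|b\|_\alpha)\|v\|_{2+\alpha}.
\end{equation}

Since the data need not be continuous in $X$, we cannot approximate the noise by finite dimensional noises. We keep the whole noise, truncate only the perturbation, and condition on the remaining coordinates.

Let $W$ be an $X$-valued Wiener process such that $W_1$ has law $\gamma$. Set $N_s=W_{e^{2s}-1}$, and let $(\mathcal F_s)$ be the filtration of $N$. Then $\hat e_j(N_s)=\sqrt2\int_0^se^rd\beta^j_r$, where $\beta=(\beta^j)$ is a cylindrical Brownian motion in $H$. Fix $t\in(0,T]$, and for a function $F$ on $[0,T]\times X$ write
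\[
\tilde F(s,x)=F(t-s,e^{-s}x),\qquad0\leq s\leq t .
\]
The increment $N_r-N_s$ has the law of $\sqrt{e^{2r}-e^{2s}}\,W_1$. So, if $v=\cG\varphi$, then
\begin{equation}\label{vtilde}
\tilde v(s,x)=\E\int_s^t\tilde\varphi(r,x+N_r-N_s)\,dr .
\end{equation}
If in addition $[A]_1$ and $[b]_1$ are finite, (F1) and (F2) give a unique process $Z^x_s=x+N_s+\eta_s$, with $\eta_s\in H$, such that
\begin{equation}\label{Z}
\eta_s=\int_0^se^r\,\tilde b(r,Z^x_r)\,dr+\sqrt2\int_0^se^r\Big(\sqrt{I+\tilde A(r,Z^x_r)}-I\Big)d\beta_r .
\end{equation}
In this case we define $Qg(x)=\E\int_0^t\tilde g(s,Z^x_s)\,ds$.

\begin{Lemma}\label{Le:rank}
Assume Hypothesis \ref{Hyp}, with $[A]_1,[b]_1<\infty$, $A=\pi_nA\pi_n$ and $b=\pi_nb$. Let $g,\varphi\in B^{0,\alpha}_H([0,T]\times X)$.
\begin{itemize}
\item[(i)] For every $x\in X$, the function $z\mapsto Qg(x+z)$ on $H_n$ has $\|\cdot\|_{2+\alpha}$ norm at most $C_2\|g\|_\alpha$, where $C_2=C_2(\alpha,\nu,K,T)$.
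\item[(ii)] If $v=\cG\varphi$, then $v(t,\cdot)=Q(\varphi-\cB v)$.
\end{itemize}
\end{Lemma}

\begin{proof}
The processes $\pi_nN$ and $N^\perp=N-\pi_nN$ are jointly Gaussian and uncorrelated, hence independent. For $z\in H_n$ we have $Z^{x+z}_s=x+N^\perp_s+\xi^z_s$ with $\xi^z_s\in H_n$. Conditionally on $N^\perp=\omega$, the process $\xi^z$ solves \eqref{sde} in $H_n$, with coefficients
\[
a^\omega(s,z)=e^{2s}\big(I+\tilde A(s,x+\omega_s+z)\big)\big|_{H_n},\qquad
b^\omega(s,z)=e^s\,\tilde b(s,x+\omega_s+z).
\]
We have $a^\omega\geq\nu I$, and the H\"older seminorms of $a^\omega$, $b^\omega$ are at most $e^{2T}K$. Statement (i) follows by applying Corollary \ref{Co:sde} to $\tilde g(s,x+\omega_s+z)$ and averaging over $\omega$.

To prove (ii), for each continuous path $\omega$ set
\[
V^\omega(s,z)=\int_s^t\E\,\tilde\varphi\big(r,x+\omega_r+z+\pi_n(N_r-N_s)\big)\,dr,\qquad z\in H_n .
\]
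This is a heat potential in $H_n$. Its norm $\|V^\omega\|_{2+\alpha}$ is bounded uniformly in $\omega$, and it solves
\[
\partial_sV^\omega+e^{2s}\Delta V^\omega=-\tilde\varphi(s,x+\omega_s+z),\qquad V^\omega(t,\cdot)=0,
\]
in the time integrated sense. In particular $V^\omega$ is Lipschitz in $s$, and so $\nabla V^\omega$ and $D^2V^\omega$ are jointly continuous. It\^o's formula holds for $V^\omega$. Indeed, it holds after mollification in $s$, and the time derivatives then converge boundedly for a.e.\ $s$ and all $z$. We apply it to $V^\omega(s,\xi^0_s)$ conditionally on $N^\perp=\omega$, and take expectations. Writing $V=V^{N^\perp}$, we get
\begin{equation}\label{ito}
\begin{split}
\E V(0,0)=\E\int_0^t\Big[\tilde\varphi(s,Z^x_s)&-e^{2s}\la\tilde A(s,Z^x_s),D^2V(s,\xi^0_s)\ra\\
&-e^s\la\tilde b(s,Z^x_s),\nabla V(s,\xi^0_s)\ra\Big]ds .
\end{split}
\end{equation}
Now $V(s,z)$ is a function of $N^\perp_s$ and of the increments of $N^\perp$ after time $s$. These increments are independent of $\mathcal F_s$. By \eqref{vtilde}, averaging over them gives $\tilde v(s,x+N^\perp_s+z)$, and the averaging commutes with two derivatives in $z$. Since $\xi^0_s$ is $\mathcal F_s$-measurable, we obtain, as forms on $H_n$,
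\[
\E\big[D^kV(s,\xi^0_s)\,\big|\,\mathcal F_s\big]=D^k_H\tilde v(s,Z^x_s)=e^{-ks}(D^k_Hv)(t-s,e^{-s}Z^x_s),\qquad k=0,1,2 .
\]
Substituting into \eqref{ito} gives (ii).
\end{proof}

\begin{Proposition}\label{Pr:apriori}
Assume Hypothesis \ref{Hyp}. Let $\varphi\in B^{0,\alpha}_H([0,T]\times X)$, $v=\cG\varphi$ and $g=\varphi-\cB v$. Then
\begin{equation}\label{apriori}
\|v\|_{2+\alpha}\leq C_3\|g\|_\alpha,\qquad C_3=C_3(\alpha,\nu,K,T).
\end{equation}
If $|g(s,x)|\leq\mu(s)$ for all $(s,x)$, with $\mu$ continuous, then $|v(t,x)|\leq\int_0^t\mu(s)\,ds$.
\end{Proposition}

\begin{proof}
Fix $t$ and $\eps>0$. Lemma \ref{Le:approx} gives $A_\eps$, $b_\eps$ that are Lipschitz along $H$, are uniformly within $\eps$ of $A$, $b$, and satisfy Hypothesis \ref{Hyp} with $11K$ in place of $K$. Since $\nu\leq1$, the pairs $(\pi_nA_\eps\pi_n,\pi_nb_\eps)$ satisfy the assumptions of Lemma \ref{Le:rank} with the same constants. Denote the corresponding objects by $\cB_{\eps,n}$, $Z^{x,\eps,n}$ and $Q_{\eps,n}$. By Lemma \ref{Le:rank}(ii),
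\[
v(t,\cdot)-Q_{\eps,n}g=Q_{\eps,n}(\cB v-\cB_{\eps,n}v).
\]
Setting $d_n=|A_\eps-\pi_nA_\eps\pi_n|+|b_\eps-\pi_nb_\eps|$, we deduce
\[
|v(t,x)-Q_{\eps,n}g(x)|\leq\|v\|_{2+\alpha}\Big(T\eps+\E\int_0^t\tilde d_n(s,Z^{x,\eps,n}_s)\,ds\Big),
\]
where $\|v\|_{2+\alpha}$ is finite by Proposition \ref{Pr:const}.

Let $Z^{x,\eps}$ be the process \eqref{Z} associated with $A_\eps$, $b_\eps$. By (F1) and (F2), $Z^{x,\eps,n}_s-Z^{x,\eps}_s\to0$ in mean square \emph{in the norm of $H$}. The functions $d_n$ are uniformly bounded, uniformly Lipschitz along $H$, and tend to $0$ pointwise. Therefore
\begin{equation}\label{limit}
\limsup_{n\to\infty}|v(t,x)-Q_{\eps,n}g(x)|\leq T\eps\|v\|_{2+\alpha},\qquad x\in X .
\end{equation}
Since $|Q_{\eps,n}g|\leq\int_0^t\mu$, the last assertion follows.

Fix $x$ and $m$. By Lemma \ref{Le:rank}(i), for $n\geq m$ the restrictions of $Q_{\eps,n}g$ to $x+H_m$ have norm at most $C_2\|g\|_\alpha$, where $C_2=C_2(\alpha,\nu,11K,T)$. By \eqref{limit}, a diagonal sequence of them converges to $v(t,\cdot)$ on a countable dense subset of $x+H_m$, and hence on all of $x+H_m$ by equicontinuity. By (F3), the restriction of $v(t,\cdot)$ obeys the same bound. In particular,
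\[
\big|\pi_m\big(D^2_Hv(t,x+h)-D^2_Hv(t,x)\big)\pi_m\big|\leq C_2\|g\|_\alpha|h|^\alpha,\qquad h\in H_m .
\]
Let $m\to\infty$, and use the density of $\bigcup_mH_m$ in $H$ and the continuity of $D^2_Hv$ along $H$. This gives $[D^2_Hv]_\alpha\leq C_2\|g\|_\alpha$. The other five terms of $\|v\|_{2+\alpha}$ are bounded in the same way.
\end{proof}

A solution of \eqref{ell} is, by definition, a function $u\in B^{2+\alpha}_{H,2}(X)$ such that
\begin{equation}\label{mildell}
u=R_\lambda(f+\cB u)\quad\text{everywhere in }X .
\end{equation}
Such a function belongs to the domain of $\mathcal L$ in $L^p(X,\gamma)$ for every $p<\infty$, and it satisfies \eqref{ell} $\gamma$-a.e. If $f+\cB u$ is continuous, \eqref{mildell} says exactly that $u\in D(L)$ and $\lambda u-Lu-\cB u=f$ everywhere.

\begin{Theorem}\label{Th:ell}
Let $A$, $b$ be independent of $t$ and satisfy Hypothesis \ref{Hyp}. For every $\lambda>0$ and $f\in B^\alpha_H(X)$, equation \eqref{ell} has a unique solution $u\in B^{2+\alpha}_{H,2}(X)$. It satisfies
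\begin{equation}\label{schauder}
\|u\|_\infty\leq\lambda^{-1}\|f\|_\infty,\qquad\|u\|_{2+\alpha}\leq C\|f\|_\alpha,
\end{equation}
where $C$ depends only on $\alpha$, $\nu$, $K$, $\lambda$. If $A$, $b$, $f$ are continuous, then $u\in D(L)\cap C^{2+\alpha}_{H,2}(X)$.
\end{Theorem}

\begin{proof}
The solutions are the functions $u=R_\lambda\psi$, where $\psi\in B^\alpha_H(X)$ and $\psi-\cB R_\lambda\psi=f$. We first prove \eqref{schauder} for any such $u$, which also gives uniqueness.

The function $T(s)u(x)=e^{\lambda s}\int_s^\infty e^{-\lambda r}T(r)\psi(x)\,dr$ is absolutely continuous in $s$, with derivative $T(s)(\lambda u-\psi)(x)$. Let $\zeta(t)=(e^{\lambda t}-1)/\lambda$, so that $\zeta'=\lambda\zeta+1$. Integrating the derivative of $s\mapsto\zeta(s)T(t-s)u(x)$, we find
\[
\zeta u=\cG(u+\zeta\psi).
\]
We apply Proposition \ref{Pr:apriori} with $T=1$, $v=\zeta u$ and $g=u+\zeta f$. Its last assertion gives
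\[
\zeta(1)\|u\|_\infty\leq\|u\|_\infty+\frac{\zeta(1)-1}{\lambda}\|f\|_\infty .
\]
Since $\zeta(1)>1$, this is the first estimate in \eqref{schauder}. From \eqref{apriori} we get $\|u\|_{2+\alpha}\leq C_3(\|u\|_\alpha+\|f\|_\alpha)$. By \eqref{elem}, $[u]_\alpha\leq\eps\|\nabla_Hu\|_\infty+C(\eps,\alpha)\|u\|_\infty$. The choice $\eps=1/(2C_3)$ yields the second estimate.

For $\sigma\in[0,1]$, the pair $(\sigma A,\sigma b)$ satisfies Hypothesis \ref{Hyp} with the same $\nu$ and $K$. By \eqref{schauder} and \eqref{Bbound}, there is $C'$ independent of $\sigma$ such that
\[
\|\psi\|_\alpha\leq C'\|(I-\sigma\cB R_\lambda)\psi\|_\alpha,\qquad\psi\in B^\alpha_H(X).
\]
The operator $\cB R_\lambda$ is bounded in the Banach space $B^\alpha_H(X)$, by Proposition \ref{Pr:const}. The method of continuity shows that $I-\cB R_\lambda$ is invertible, which proves existence. If $A$ and $b$ are continuous, the same argument applies in the closed invariant subspace $C^\alpha_H(X)$.
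\end{proof}

A mild solution of \eqref{par} is a function $v\in B^{0,2+\alpha}_{H,2}([0,T]\times X)$ such that $v=T(\cdot)f+\cG(g+\cB v)$.

\begin{Theorem}\label{Th:par}
Assume Hypothesis \ref{Hyp}. For every $f\in B^{2+\alpha}_{H,2}(X)$ and $g\in B^{0,\alpha}_H([0,T]\times X)$, problem \eqref{par} has a unique mild solution, and
\[
\|v\|_{2+\alpha}\leq C\big((1+\|A\|_\infty+\|b\|_\infty)\|f\|_{2+\alpha}+\|g\|_\alpha\big),\qquad C=C(\alpha,\nu,K,T).
\]
If $A$, $b$, $g$ are continuous and $f\in C^{2+\alpha}_{H,2}(X)$, then $v\in C^{0,2+\alpha}_{H,2}([0,T]\times X)$.
\end{Theorem}

\begin{proof}
The mild solutions are the functions $v=T(\cdot)f+\cG\varphi$, where
\[
(I-\cB\cG)\varphi=g+\cB T(\cdot)f .
\]
By \eqref{apriori} and \eqref{Bbound}, the operators $I-\sigma\cB\cG$, $0\leq\sigma\leq1$, are uniformly bounded from below in $B^{0,\alpha}_H([0,T]\times X)$. So $I-\cB\cG$ is invertible in that space, and also in $C^{0,\alpha}_H([0,T]\times X)$ if $A$ and $b$ are continuous. The estimate follows from \eqref{apriori}, \eqref{Bbound} and Proposition \ref{Pr:const}.
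\end{proof}

\section{Optimality of the Hilbert-Schmidt norm}

In this section $\dim H=\infty$. We denote by $\mathfrak S_p$ the Schatten class of order $p$, where $\mathfrak S_\infty$ carries the operator norm.

\begin{Lemma}\label{Le:block}
Let $S=\pi_nS\pi_n$ be self-adjoint, with ${\rm Tr}\,S=0$ and $|S|=1$. There is a cylindrical function $U$, depending only on $S\pi_nx$, with the following properties. Setting $V=\la S,D^2_HU\ra$, we have $U,V\in D(L)$, $D^2_HU(0)=S$ and $V(0)=1$. The functions
\[
U,\quad V,\quad LU,\quad LV,\quad\la S,D^2_HV\ra
\]
and their $H$-derivatives up to the second order are continuous and bounded by an absolute constant.
\end{Lemma}

\begin{proof}
Let $z=\pi_nx$, $r_j=\la S^jz,z\ra$ and $\tau_j={\rm Tr}\,S^j$ for $j\geq1$. Then $|\tau_j|\leq1$ for all $j\geq 1$, and $|r_j|\leq r_2=|Sz|^2$ for $j\geq2$. Consider the functions
\[
F=\Phi(r_1,\dots,r_k;\tau_1,\dots,\tau_k),
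\]
where $k\geq2$ and $\Phi\in C^\infty$ is independent of $S$ and $n$, with support in $\{|r_1|\leq1,\,|r_2|\leq1\}$. Denoting derivatives in the variables $r_j$ by subscripts, we have
\[
\nabla_HF=2\sum_j\Phi_jS^jz,\qquad
D^2_HF=2\sum_j\Phi_jS^j+4\sum_{j,l}\Phi_{jl}\,S^jz\otimes S^lz .
\]
On the support, all arguments of $\Phi$ lie in $[-1,1]$ and $|S^jz|\leq1$. Hence $F$, $\nabla_HF$, $D^2_HF$ have bounds depending only on $\Phi$. The same formulas show that $\la S,D^2_HF\ra$ and $\mathcal LF={\rm Tr}\,D^2_HF-\la z,\nabla_HF\ra$ are again of this form. By It\^o's formula in $H_n$, $F\in D(L)$ and $LF=\mathcal LF$. It now suffices to take $U=\frac12r_1\chi(r_1)\chi(r_2)$, where $\chi\in C_c^\infty(-1,1)$ equals $1$ near $0$.
\end{proof}

\begin{Theorem}\label{Th:opt}
Let $\lambda>0$.
\begin{itemize}
\item[(i)] For every self-adjoint $S\in\cH_2$ there is $f\in C_b(X)$ with $[f]_1<\infty$ and $D^2_HR_\lambda f(0)=S$. In particular, the Hessian need not belong to any $\mathfrak S_p$ with $p<2$.
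\item[(ii)] There are $A\in C_b(X,\cH_2)$, $f\in C_b(X)$, and $u\in D(L)$ with $D^2_Hu\in C_b(X,\cH_2)$, such that
\[
\lambda u-Lu-\la A,D^2_Hu\ra=f
\]
and the following holds. We have $A=A^*$, $I+A\geq I/2$ and $[f]_1<\infty$, and $A:X\to\mathfrak S_p$ is Lipschitz continuous for every $p\in(2,\infty]$. However, $[D^2_Hu(e_1,e_1)]_\theta=\infty$ for every $\theta\in(0,1]$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) The self-adjoint traceless operators acting in some $H_n$ are dense among the self-adjoint elements of $\cH_2$. Indeed, if $\tau={\rm Tr}\,\pi_nS\pi_n$, we may subtract from $\pi_nS\pi_n$ the operator $\frac\tau m(\pi_{n+m}-\pi_n)$, whose norm is $|\tau|/\sqrt m$. So $S=\sum_kc_kS_k$, with $\sum_k|c_k|<\infty$ and $S_k$ as in Lemma \ref{Le:block}. If $U_k$ are the corresponding functions, $f=\sum_kc_k(\lambda U_k-LU_k)$ has the required properties, since $R_\lambda f=\sum_kc_kU_k$.

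(ii) Let $x_1=\hat e_1(x)$, and fix $\psi\in C_c^\infty(-1,1)$ with $\psi''(0)=\|\psi''\|_\infty=1$. For $k\geq1$ let $M_k=2^{k^2}$ and $m_k=2^{M_k}$. Choose disjoint blocks of $m_k$ basis vectors, none containing $e_1$. Let $S_k$ be diagonal and supported on the $k$-th block, where half of its entries are $m_k^{-1/2}$ and half are $-m_k^{-1/2}$. Let $U_k$, $V_k$ be given by Lemma \ref{Le:block}, and set
\[
A=-\sum_k2^{-k}\psi''(M_kx_1)S_k,\qquad
u_k=U_k+2^{-k}M_k^{-2}\psi(M_kx_1)V_k,\qquad
u=\sum_k2^{-k}u_k .
\]
Then $A\in C_b(X,\cH_2)$, and its operator norm is at most $1/2$. It is Lipschitz continuous in $\mathfrak S_p$ for $p>2$, because $\sum_kM_km_k^{1/p-1/2}<\infty$.

The functions $u_k$, $\nabla_Hu_k$, $D^2_Hu_k$, $Lu_k$ are bounded uniformly in $k$. So $u\in D(L)$ and $D^2_Hu\in C_b(X,\cH_2)$. Each $u_k$ depends only on $x_1$ and on the $k$-th block. In $Lu_k+\la A,D^2_Hu_k\ra$ the two terms $\pm2^{-k}\psi''(M_kx_1)V_k$ cancel, and with $s=M_kx_1$ we are left with
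\[
LU_k+2^{-k}M_k^{-2}\Big(\psi(s)LV_k-s\psi'(s)V_k-2^{-k}\psi(s)\psi''(s)\la S_k,D^2_HV_k\ra\Big).
\]
This is bounded and Lipschitz along $H$, uniformly in $k$. Hence so is $f:=\lambda u-Lu-\la A,D^2_Hu\ra$. On the other hand,
\[
D^2_Hu(re_1)(e_1,e_1)=\sum_k4^{-k}\psi''(M_kr),\qquad r\in\R .
\]
Every term is maximal at $r=0$, so the values at $r=0$ and $r=1/M_k$ differ by at least $4^{-k}$. Since $4^{-k}M_k^\theta\to\infty$, the statement follows.
\end{proof}

Truncating the series for $A$ and $u$ gives coefficients that satisfy Hypothesis \ref{Hyp}, together with the solutions provided by Theorem \ref{Th:ell}. So the constant in \eqref{schauder} cannot be bounded in terms of the H\"older norm of $A$ in $\mathfrak S_p$, $p>2$, even if the Hessian is measured in the operator norm.

\section{Open problems and bibliographical remarks}\label{biblio}

Whether $C^\alpha_H(X)$ is a real interpolation space between $C_b(X)$ and $C^1_H(X)$ is left open in \cite[Sect.~4]{CL}. Here $C^1_H(X)$ consists of the functions in $C_b(X)$ with bounded continuous $H$-gradient. For uniformly continuous functions on Hilbert spaces see \cite{CDP,BF,BFFZ}. The regularization used in Lemma \ref{Le:approx} answers the question.

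\begin{Lemma}
$(C_b(X),C^1_H(X))_{\alpha,\infty}=C^\alpha_H(X)$, with equivalent norms.
\end{Lemma}

\begin{proof}
The continuous embedding $\subset$ is \cite[Lemma 4.1]{CL}. Let $f\in C^\alpha_H(X)$ and $0<r\leq1$. Rescale as in Lemma \ref{Le:approx}, and let $\Psi=f^{+-+}$ with $E=H$. The argument given there applies to $f(x+\cdot)-f(x)$ with $\xi=0$. In the original norms it gives
\[
\|f-\Psi\|_\infty\leq r^\alpha[f]_\alpha,\qquad\|\nabla_H\Psi\|_\infty\leq5r^{\alpha-1}[f]_\alpha,\qquad[\nabla_H\Psi]_1<\infty .
\]
Since $f$ is bounded, the three extrema may be taken over a fixed ball of $H$. This ball is compact in $X$, so $\Psi\in C_b(X)$. For every $\delta>0$, Taylor's formula gives
\[
|\nabla_H\Psi(x)-\nabla_H\Psi(x')|\leq\delta[\nabla_H\Psi]_1+\frac2\delta\sup_{|h|\leq\delta}|\Psi(x+h)-\Psi(x'+h)| .
\]
By compactness again, $\nabla_H\Psi$ is continuous. Thus $\|f-\Psi\|_\infty+r\|\Psi\|_{C^1_H(X)}\leq Cr^\alpha\|f\|_\alpha$. For $r>1$ the decomposition $f=f+0$ gives the same bound.
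\end{proof}

Hilbert-Schmidt regularity of the Hessian for constant coefficients goes back at least to Piech \cite{Pi}, for the Gross Laplacian and data that are H\"older continuous in the norm of $X$. Da Prato \cite{DP} proved it for a class of Ornstein-Uhlenbeck operators in Hilbert spaces. Schauder theory with variable second order coefficients was developed in \cite{CDP,PZ} for the Gross Laplacian. In \cite{Z,ABGP} it was developed for Ornstein-Uhlenbeck operators whose drift is an unbounded operator, with applications to martingale problems. The perturbation is nonnegative in \cite{Z}, and its matrix entries obey summability conditions in \cite{ABGP}. Our theorems do not cover those drifts.

The choice of the Hilbert-Schmidt class, for the coefficients as well as for the Hessian, is due to \cite{PZ}. (We could not consult the full text of that paper, and no proof here depends on it.) To our knowledge, the new points are the following: the constants depend only on the ellipticity and on seminorms along $H$; existence and uniqueness hold in any separable Banach space without continuity of the data; and the Schatten exponent $2$ is sharp for the coefficients. Theorems \ref{Th:ell} and \ref{Th:par} also hold for the Gross Laplacian, with the same proofs: replace $e^{-t}$ and $\sigma_t$ by $1$ and $\sqrt{2t}$, take $N_s=W_{2s}$, and drop the exponential factors in $\tilde F$, \eqref{Z} and Lemma \ref{Le:rank}.

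Deducing Schauder estimates from Bernstein estimates and interpolation is a known strategy, see \cite{L}. In Lemma \ref{Le:lip}, formula \eqref{duh} replaces the Bernstein estimates for higher derivatives, which would involve higher derivatives of $a$. Gradient estimates under Hilbert-Schmidt conditions on the diffusion coefficient were obtained by coupling in \cite{PW}. In finite dimension, estimates with H\"older regularity in only some of the variables are known as partial Schauder estimates \cite{DK}.

We close with two open problems. Theorem \ref{Th:fin} only requires the increments of $a$ to be controlled in the Hilbert-Schmidt norm, while we used $A(x)\in\cH_2$ to give a meaning to \eqref{ell} and to prove uniqueness. We do not know the right well-posedness statement when $A(x)$ is merely bounded and has Hilbert-Schmidt increments along $H$. Nor have we extended to \eqref{ell} the Zygmund estimate of \cite{CL} for $f\in C_b(X)$.

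\end{document}
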